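\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Sol}{\mathbf{S}}
\newcommand{\Grp}{\mathbf{Grp}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dom}{\operatorname{dom}}
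\newcommand{\isprime}{\mathit{prime}}
\newcommand{\link}{\mathit{link}}
\newcommand{\tr}{\mathit{tr}}
\newcommand{\dn}{{\downarrow}}

\title{The Complexity of Lattices of Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the first-order theories of the lattice of varieties of groups
and of the lattice of varieties of lattices: each is equivalent to truth in
second-order arithmetic. The lower bounds hold already below a variety of
soluble groups of finite exponent, and below the variety generated by the
modular lattices of length five.

We then vary the kind of class. The lattices of pseudovarieties have the
same complexity, and for generalized varieties it rises to truth in
third-order arithmetic. These results also cover semigroups and monoids.
For the varieties generated by one finite group, the complexity drops to
truth in first-order arithmetic.
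\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The subvarieties of a variety form a complete lattice under inclusion, and
describing this lattice is one of the basic tasks of equational logic. The
lattice of varieties of groups and the lattice of varieties of lattices are
two classical instances, each treated in a monograph~\cite{Neumann,JipsenRose}.
Both have the cardinality of the continuum~\cite{Olshanskii,VaughanLee,Baker,McKenzie70}.

Much of what one wants to know about such a lattice is a first-order
statement about its order. For example, the lattice of varieties of lattices
is distributive~\cite{Jonsson}, while the lattice of varieties of groups is
modular but not distributive~\cite{Neumann,Higman}. Statements about atoms
and covers are first-order too. So is the formula
\[
 \isprime(u,p)\;=\;p\le u\wedge
 \exists w\le u.\ \forall x\le u.\ (x\le w\leftrightarrow p\not\le x),
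\]
which says that the varieties contained in $u$ fall into two groups: those
that contain $p$, and those that are contained in a single variety~$w$. Such
splittings are a standard tool for varieties of lattices~\cite{McKenzie72}.

Burris and Sankappanavar~\cite{BurrisSankappanavar} studied decision problems
of this kind and derived undecidability from the presence of large partition
lattices. This works for semigroups, as the lattice of semigroup varieties has
an interval dual to the partition lattice of a countably infinite
set~\cite{BurrisNelson}. It cannot work for groups or for lattices, since the
partition lattice of a four-element set is already not modular. Size alone
proves nothing either, because the power set lattice of $\N$ has a decidable
theory.

This leaves the following problem: how hard is it to decide first-order
statements about the varieties of groups, or about the varieties of lattices?

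\subsection{Measuring Undecidability}
We compare theories with truth in arithmetic. First-order arithmetic
quantifies over natural numbers, second-order arithmetic also over sets of
numbers, and third-order arithmetic also over sets of such sets. The three
truth problems are of strictly increasing difficulty~\cite{Rogers}.

A variety is determined by its set of identities, and identities can be
numbered. Hence second-order arithmetic is an upper bound for all the usual
lattices of varieties. It is attained if the order relation alone suffices to
recover addition, multiplication, and quantification over all sets of numbers.

\subsection{Our Contributions}
We show that the upper bound is attained for groups and for lattices. To our
knowledge, the degree of neither theory was known, and we know of no earlier
proof that the theory of the lattice of varieties of lattices is undecidable.

Our tool is the formula $\isprime$ above. We call the elements $p$ that
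satisfy it \emph{prime below $u$}. An antichain of primes can be recovered
from its join, so a first-order quantifier over the lattice acts as a
quantifier over all such antichains. If, in addition, there are two infinite
antichains of primes whose pairs are marked by further primes, then arbitrary
relations can be recovered as well. We call this configuration a \emph{grid}.
The criterion assumes no lattice identity and is compatible with
distributivity.

It remains to find grids. For groups, the difficulty is that the obvious way to
mark a pair, the direct product, generates the join of the two varieties, and
the join of two incomparable elements is never prime. We repair this by taking
a wreath product with a metabelian group of coprime order. The result is a
primitive group, which generates a prime. For lattices, we mark a pair of
projective planes by gluing them along a covering pair.

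The same grids determine the complexity of the lattices of pseudovarieties
and of generalized varieties, and a finite version handles the varieties
generated by one finite group. Table~\ref{tab:results} collects the results.
For semigroups, the entry for varieties could also be obtained from the
partition lattices of~\cite{BurrisNelson}; we include it because it follows
from the group case at no cost.

\begin{table}[h]
\centering
\caption{The complexity of the first-order theories. ``T$n$A'' means
equivalent to truth in arithmetic of order $n$. In the two cells marked with a
dash we prove only the upper bound T1A.}
\label{tab:results}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lllll}
\toprule
 & Varieties & Pseudo- & Generalized & Finitely\\
 & & varieties & varieties & generated\\
\midrule
Groups & T2A (Thm.~\ref{thm:groups}) & T2A (Thm.~\ref{thm:pseudo})
 & T3A (Thm.~\ref{thm:general}) & T1A (Thm.~\ref{thm:fg})\\
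(Modular) lattices & T2A (Thm.~\ref{thm:lattices}) & T2A (Thm.~\ref{thm:pseudo})
 & T3A (Thm.~\ref{thm:general}) & --\\
Semigroups, monoids & T2A (Cor.~\ref{cor:semigroups}) & T2A (Thm.~\ref{thm:pseudo})
 & T3A (Thm.~\ref{thm:general}) & --\\
\bottomrule
\end{tabular}
\end{table}

One consequence is that these theories depend on set theory. Adding a Cohen
real to the constructible universe changes the first-order theory of the
lattice of group varieties (Corollary~\ref{cor:forcing}).

\subsection{Outline}
Section~\ref{sec:prels} fixes notation and proves the upper bounds.
Section~\ref{sec:grids} shows that a grid yields second-order arithmetic.
We construct grids for groups in Section~\ref{sec:groups} and for modular
lattices in Section~\ref{sec:lattices}. Section~\ref{sec:other} treats the
three other kinds of classes. Sections~\ref{sec:related} and~\ref{sec:conc}
contain related work and open questions.

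\section{Preliminaries}
\label{sec:prels}

All signatures are finite. We regard a lattice of classes as a structure with
the single relation $\le$, interpreted as inclusion, and write $\Th(L)$ for the
first-order theory of $L$. The least element is denoted by $0$. An
\emph{antichain} is a possibly empty set of pairwise incomparable elements. An
\emph{ideal} of a lattice $L$ is a nonempty subset that is closed downwards and
under binary joins. The ideals form a complete lattice $\Id(L)$, and $\dn x$ is
the ideal of all elements below $x$.

\subsection{Varieties}
A \emph{variety} is a class of algebras defined by identities. It is
\emph{finitely based} if finitely many identities suffice. We write
$\var(\mathcal K)$ for the least variety containing the class or the algebra
$\mathcal K$. A \emph{section} of an algebra is a homomorphic image of one of
its subalgebras. A variety is \emph{locally finite} if its finitely generated
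members are finite. Such a variety is generated by its finite members, and
every variety generated by one finite algebra is locally finite.

With a variety $\K$ we associate four ordered sets.
\begin{itemize}
\item $\LL(\K)$ is the complete lattice of subvarieties of $\K$. The join of a
family is the variety generated by its union.
\item $\PP(\K)$ is the complete lattice of \emph{pseudovarieties} in $\K$, that
is, of nonempty classes of finite members of $\K$ closed under sections and
finite products~\cite{Eilenberg}. The join of a family consists of the sections
of finite products of algebras from its union.
\item $\GG(\K)$ is the complete lattice of \emph{generalized varieties} in
$\K$, that is, of unions of nonempty directed families of
subvarieties~\cite{Ash}.
\item $\FF(\K)$ is the set of \emph{finitely generated} subvarieties, that is,
of those generated by one finite algebra.
\end{itemize}
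Every variety is generated by a single algebra, its free algebra of countably
infinite rank. So a variety contained in a directed union of varieties is
contained in one of them. It follows that $I\mapsto\bigcup I$ is an isomorphism
from $\Id(\LL(\K))$ to $\GG(\K)$.

The variety of all groups is $\Grp$. The finitely based variety of groups of
derived length at most $d$ and exponent dividing $m$ is $\Sol_{d,m}$. We use two
elementary facts: $\Sol_{d,m}$ is locally finite for $m\ge1$, and $\LL(\Grp)$ is
modular~\cite{Neumann}. We also rely on the following three theorems.

\begin{prop}[Ol'shanskii~\cite{Olshanskii}, Vaughan-Lee~\cite{VaughanLee}]
\label{prop:uncountable}
There are $d,m\ge 1$ such that $\Sol_{d,m}$ has uncountably many subvarieties.
\end{prop}

\begin{prop}[Oates and Powell~\cite{OatesPowell}]
\label{prop:oatespowell}
A variety generated by a finite group has only finitely many subvarieties.
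\end{prop}

\begin{prop}[J\'onsson~\cite{Jonsson}]
\label{prop:jonsson}
Let $\mathcal K$ be a class of lattices. Every subdirectly irreducible member of
$\var(\mathcal K)$ is a section of an ultraproduct of members of $\mathcal K$.
If $\mathcal K$ is a finite set of finite lattices, it is therefore a section of
a member of $\mathcal K$.
\end{prop}

\subsection{Arithmetic}
We write arithmetic with equality and two ternary relations $R_+$ and $R_\times$,
the graphs of addition and multiplication on $\N$. Second-order arithmetic adds
variables for arbitrary subsets of $\N$, and third-order arithmetic adds
variables for arbitrary sets of subsets. Two decision problems are
\emph{equivalent} if each reduces to the other by a polynomial-time many-one
reduction.

Let $\theta$ be the monadic second-order sentence over $\{R_+,R_\times\}$ that
states the following. Both relations are graphs of total binary operations.
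There are elements $0$ and $1$ such that $S(x)=x+1$ is injective and omits $0$.
Every set that contains $0$ and is closed under $S$ contains all elements.
Finally, $x+0=x$, $x+S(y)=S(x+y)$, $x\cdot 0=0$, and $x\cdot S(y)=x\cdot y+x$ for
all $x,y$. By Dedekind's theorem, when set variables range over all subsets, the
models of $\theta$ are exactly the copies of $(\N,R_+,R_\times)$.

All our upper bounds come from one lemma.

\begin{lem}
\label{lem:upper}
Let $\K$ be finitely based. Then $\Th(\FF(\K))$ reduces to truth in first-order
arithmetic, $\Th(\LL(\K))$ and $\Th(\PP(\K))$ reduce to truth in second-order
arithmetic, and $\Th(\GG(\K))$ reduces to truth in third-order arithmetic.
\end{lem}

\begin{proof}
Fix effective numberings of the identities and of the finite algebras.

An element of $\FF(\K)$ is given by the number of a finite algebra in $\K$. We
have $\var(A)\le\var(B)$ if and only if every identity true in $B$ is true in
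$A$. This condition is arithmetical.

By Birkhoff's completeness theorem, the elements of $\LL(\K)$ correspond to the
sets of identities that contain the basis of $\K$ and are closed under the rules
of equational logic. This is an arithmetical condition on a set of numbers, and
the order is reverse inclusion. An element of $\PP(\K)$ is given by the set of
numbers of its members. The closure conditions are again arithmetical, and the
order is inclusion.

An ideal of $\LL(\K)$ is thus a set of sets of numbers. Its defining conditions
can be written with number and set quantifiers, and the order is inclusion.

In each case, we translate a sentence by relativizing its quantifiers to the
codes, replacing $\le$ by its definition, and replacing equality by $\le$ in both
directions.
\end{proof}

\section{Primes and Grids}
\label{sec:grids}

In this section, $L$ is an arbitrary complete lattice. We give a condition on $L$
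under which its first-order theory is at least as hard as second-order arithmetic.

Let $u\in L$. An element $p\le u$ is \emph{prime below $u$} if, for every set $Y$ of
elements below $u$, the inequality $p\le\bigvee Y$ implies $p\le y$ for some $y\in Y$.
Taking $Y=\emptyset$ shows that $p\ne0$. The definition quantifies over sets, but
the notion is first-order, as observed in the theory of
splittings~\cite{Whitman,McKenzie72}.

\begin{lem}
\label{lem:prime}
An element $p$ is prime below $u$ if and only if $L\models\isprime(u,p)$.
\end{lem}

\begin{proof}
If $p$ is prime below $u$, let $w$ be the join of all $x\le u$ with $p\not\le x$.
Then $p\not\le w$, so for $x\le u$ we have $x\le w$ exactly when $p\not\le x$.
Conversely, let $w$ witness $\isprime(u,p)$. Then $p\not\le w$. If no member of a
set $Y$ of elements below $u$ is above $p$, then $\bigvee Y\le w$, and hence
$p\not\le\bigvee Y$.
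\end{proof}

We call this $w$ the \emph{complement} of $p$ below $u$. For $a\in L$, let
$\Max(u,a)$ be the set of maximal elements of
\[
 \{p\in L\mid p \text{ is prime below } u \text{ and } p\le a\}.
\]
It is an antichain of primes, and by Lemma~\ref{lem:prime} it is defined by a fixed
formula with parameters $u$ and $a$. Every antichain of primes arises in this way.

\begin{lem}
\label{lem:antichain}
Let $A$ be an antichain of elements that are prime below $u$.
\begin{enumerate}
\item For every $Y\subseteq A$ and $p\in A$, we have $p\le\bigvee Y$ if and only if $p\in Y$.
\item $\Max(u,\bigvee A)=A$.
\end{enumerate}
\end{lem}

\begin{proof}
If $p\le\bigvee Y$, then $p\le y$ for some $y\in Y$, and $p=y$ because $A$ is an
antichain. This gives the first claim. For the second, the primes that lie below
$\bigvee A$ are exactly the primes that lie below some member of $A$. As $A$ is an
antichain, the maximal ones are the members of $A$.
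\end{proof}

Thus single elements of $L$ represent sets. To represent relations, we need primes
that stand for pairs.

\begin{defi}
\label{def:grid}
A \emph{grid below $u$} consists of elements $a_i$, $b_j$, and $q_{ij}$, for
$i,j\in\N$, that are prime below $u$ and satisfy, for all $i,j,k$,
\[
 a_k\le q_{ij}\iff k=i
 \qquad\text{and}\qquad
 b_k\le q_{ij}\iff k=j .
\]
We say that $L$ \emph{has a grid} if there is a grid below some $u\in L$.
\end{defi}

If $a_k\le a_i$, then $a_k\le q_{i0}$ and so $k=i$. Hence the $a_i$ are distinct and
form an antichain, and so do the $b_j$. Now consider the formula
\[
 \link(u,e,x,y)\;=\;\exists q.\ \isprime(u,q)\wedge x\le q\wedge y\le q\wedge q\le e .
\]

\begin{lem}
\label{lem:link}
Given a grid below $u$ and a relation $E\subseteq\N\times\N$, let
$e=\bigvee_{(i,j)\in E}q_{ij}$. Then $L\models\link(u,e,a_i,b_j)$ if and only if $(i,j)\in E$.
\end{lem}

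\begin{proof}
If $(i,j)\in E$, then $q_{ij}$ is a witness. Conversely, a witness $q$ is prime and lies
below $e$, so $q\le q_{kl}$ for some $(k,l)\in E$. Then $a_i\le q_{kl}$ and $b_j\le q_{kl}$,
which gives $(i,j)=(k,l)$.
\end{proof}

\begin{thm}
\label{thm:grid}
If a complete lattice $L$ has a grid, then truth in second-order arithmetic reduces to $\Th(L)$.
\end{thm}

\begin{proof}
With any tuple $\bar z=(u,a,c_+,c_\times,e_1,e_2,e_3)$ of elements of $L$ we associate a
structure $\mathfrak N(\bar z)$. Its universe is $\Max(u,a)$. For $\circ\in\{+,\times\}$,
the relation $R_\circ(x_1,x_2,x_3)$ holds if
\[
 \exists t\in\Max(u,c_\circ).\ \bigwedge_{\ell=1}^{3}\link(u,e_\ell,x_\ell,t).
\]
We translate a monadic second-order formula $\psi$ over $\{R_+,R_\times\}$ into a
first-order formula $\tr(\psi)$ over $\{\le\}$ with additional free variables $\bar z$.
\begin{itemize}
\item Number variables range over $\Max(u,a)$, and equality is unchanged.
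\item Each set variable $X$ becomes a variable $v_X$ ranging over all of $L$.
\item An atom $x\in X$ becomes $x\le v_X$.
\item The atoms $R_\circ(x_1,x_2,x_3)$ are replaced by the formulas above.
\item Boolean connectives are unchanged.
\end{itemize}
Every value of $v_X$ determines a subset of the universe. By Lemma~\ref{lem:antichain}(1),
every subset is determined by some value. This holds for all $\bar z$, whether or not they
come from a grid. So, by induction on formulas, a sentence $\psi$ satisfies
\begin{equation}
\label{eq:translation}
 L\models\tr(\psi)(\bar z)\iff\mathfrak N(\bar z)\models\psi ,
\end{equation}
where set variables on the right range over all subsets.

Next, we choose $\bar z$ such that $\mathfrak N(\bar z)$ is standard. Take a grid below $u$.
Using a bijection between $\N$ and $\N^3$, let its second index range over triples
$\tau=(\tau_1,\tau_2,\tau_3)$. Put
\[
 a=\bigvee_{n\in\N}a_n,\qquad
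 c_\circ=\bigvee_{\tau_1\circ\tau_2=\tau_3}b_\tau,\qquad
 e_\ell=\bigvee_{\tau\in\N^3}q_{\tau_\ell,\tau}.
\]
By Lemma~\ref{lem:antichain}(2), the universe is $\{a_n\mid n\in\N\}$, and $\Max(u,c_\circ)$
consists of the $b_\tau$ with $\tau_1\circ\tau_2=\tau_3$. By Lemma~\ref{lem:link},
$\link(u,e_\ell,a_n,b_\tau)$ holds exactly when $n=\tau_\ell$. Hence $n\mapsto a_n$ is an
isomorphism from $(\N,R_+,R_\times)$ to $\mathfrak N(\bar z)$.

Now map a sentence $\varphi$ of second-order arithmetic to
\[
 \varphi'\;=\;\exists\bar z.\ \tr(\theta\wedge\varphi).
\]
If $\varphi$ is true, the tuple just chosen shows $L\models\varphi'$. If $L\models\varphi'$,
then by \eqref{eq:translation} some $\mathfrak N(\bar z)$ satisfies $\theta\wedge\varphi$.
This structure is a copy of $(\N,R_+,R_\times)$, so $\varphi$ is true.
\end{proof}

\section{The Complexity of the Lattice of Group Varieties}
\label{sec:groups}

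We now prove our main result for groups.

\begin{thm}
\label{thm:groups}
The theory of $\LL(\Grp)$ is equivalent to truth in second-order arithmetic. More precisely,
there are $d,m\ge1$ such that $\LL(\K)$ has a grid for every variety $\K$ of groups containing
$\Sol_{d,m}$, and the equivalence holds for every finitely based such $\K$.
\end{thm}

The proof has three ingredients: a class of groups that generate primes, a way to place an
arbitrary finite group inside such a group, and an independent sequence of finite groups.

\subsection{Primitive Groups Generate Primes}
Call a finite group \emph{affine} if it has the form $M\rtimes H$, where $M$ is a nontrivial
abelian group on which $H$ acts faithfully and irreducibly. Then $M$ is a minimal normal
subgroup and is its own centralizer. These are the primitive groups of affine type. We allow
$H$ to be trivial, so groups of prime order are affine.

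The next lemma is a form of the chief factor argument of Kov\'acs and
Newman~\cite{KovacsNewman}; see also~\cite[Chapter~5]{Neumann}. We include a proof.

\begin{lem}
\label{lem:affine}
Let $E_1,\dots,E_n$ be finite groups. If an affine group $G$ is a section of
$E_1\times\dots\times E_n$, then $G$ is a section of $E_j\times E_j$ for some $j$.
\end{lem}

\begin{proof}
Write $G=M\rtimes H=E/N$ with $E\le E_1\times\dots\times E_n$, and let $M=P/N$. Then $P/N$ is an
abelian chief factor of $E$ with centralizer $P$. Therefore
\begin{equation}
\label{eq:semidirect}
 G\;\cong\;(P/N)\rtimes\bigl(E/C_E(P/N)\bigr),
\end{equation}
where the action is by conjugation. Up to isomorphism, the right-hand side depends only on the
isomorphism type of $P/N$ as a group with operators $E$.

Let $K_j$ be the kernel of the projection from $E$ to $E_j$. Put $D_0=E$ and
$D_j=K_1\cap\dots\cap K_j$, so that $D_n=1$. Refine the series $D_0\ge\dots\ge D_n$ to a chief
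series of $E$. By the Jordan--H\"older theorem, $P/N$ is $E$-isomorphic to one of its factors,
say one between $D_j$ and $D_{j-1}$. The natural isomorphism
$D_{j-1}/D_j\cong D_{j-1}K_j/K_j$ commutes with conjugation by $E$. So $P/N$ is $E$-isomorphic to
a chief factor $A/B$ of $E$ with $K_j\le B$.

Let $\bar E=E/B$ and $\bar A=A/B$. Then $\bar E$ is a section of $E_j$, and $\bar A$ is an abelian
normal subgroup of $\bar E$. With $\bar C=C_{\bar E}(\bar A)$, formula \eqref{eq:semidirect} gives
$G\cong\bar A\rtimes(\bar E/\bar C)$. Now consider
\[
 T=\{(ax,x)\mid a\in\bar A,\ x\in\bar E\}\;\le\;\bar E\times\bar E .
\]
This group is the semidirect product of $\bar A\times1$ and the diagonal, which acts by
conjugation. The subgroup $\{(x,x)\mid x\in\bar C\}$ is centralized by $\bar A\times1$ and
normalized by the diagonal, so it is normal in $T$. The quotient is
$\bar A\rtimes(\bar E/\bar C)\cong G$. Thus $G$ is a section of $\bar E\times\bar E$, and hence of
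$E_j\times E_j$.
\end{proof}

\begin{cor}
\label{cor:affine}
If $\U$ is a locally finite variety of groups and $G\in\U$ is affine, then $\var(G)$ is prime
below $\U$.
\end{cor}

\begin{proof}
Let $Y$ be a set of subvarieties of $\U$ with $G\in\bigvee Y$. Then $G$ is a quotient of a free
group $E$ of finite rank of the variety $\bigvee Y$, and $E$ is finite. For $\V\in Y$, let $K_\V$ be
the least normal subgroup of $E$ with $E/K_\V\in\V$. An identity holds in $\bigvee Y$ if it holds in
every $\V\in Y$, so the $K_\V$ intersect trivially. As $E$ is finite, finitely many of them already
do. Hence $E$ embeds in a finite product of groups $E/K_\V$. By Lemma~\ref{lem:affine}, $G$ is a
section of the square of one of them, so $G\in\V$ for some $\V\in Y$.
\end{proof}

\subsection{Wreath Products}
Let $r$ and $s$ be primes such that $r$ divides $s-1$, and let $\zeta\in\mathbb F_s^\times$ have
order $r$. Let $F=\mathbb F_s\rtimes\langle\zeta\rangle$ be the nonabelian group of order $rs$. For a
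finite group $Q$, let
\[
 W_{r,s}(Q)\;=\;F\wr Q\;=\;F^Q\rtimes Q
\]
be the regular wreath product, in which $Q$ permutes the coordinates by left translation.

\begin{lem}
\label{lem:wreath}
Let $Q$ be a finite group.
\begin{enumerate}
\item $W_{r,s}(Q)$ is affine.
\item $Q$ embeds in $W_{r,s}(Q)$. If $Q'\le Q$, then $W_{r,s}(Q')$ embeds in $W_{r,s}(Q)$.
\item If $A\in\var(W_{r,s}(Q))$ is a finite group of order coprime to $rs$, then $A\in\var(Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $W_{r,s}(Q)=M\rtimes H$ with $M=\mathbb F_s^Q$ and $H=\langle\zeta\rangle^Q\rtimes Q$,
where $H$ acts by monomial matrices. An element of $H$ that acts trivially fixes every coordinate
line, so it is diagonal, and then it is the identity. Thus the action is faithful.

Let $M'$ be a nonzero $H$-invariant subgroup of $M$. It is an $\mathbb F_s$-subspace. Choose
$v\in M'$ with a nonzero coordinate $x$. Let $g\in H$ multiply coordinate $x$ by $\zeta$ and fix the
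others. Then $gv-v\in M'$ spans the $x$-th coordinate line. As $Q$ is transitive on the
coordinates, $M'=M$.

(2) The first claim is clear. For the second, take the subgroup of all pairs $(f,x)$ such that
$x\in Q'$ and $f$ is trivial outside $Q'$.

(3) Let $w=1$ be an identity of $Q$. All values of $w$ in $W_{r,s}(Q)$ lie in $F^Q$, whose exponent
divides $rs$. So $w^{rs}=1$ holds in $W_{r,s}(Q)$ and therefore in $A$. Since $|A|$ is coprime to
$rs$, the identity $w=1$ holds in $A$.
\end{proof}

\subsection{Independent Groups and the Grid}
The following passage from a descending chain to an independent sequence is in the spirit of
Kov\'acs~\cite{Kovacs}.

\begin{lem}
\label{lem:independent}
Let $\U$ be a locally finite variety of groups with uncountably many subvarieties. There are finite
groups $Q_0,Q_1,\ldots\in\U$ such that $Q_k\notin\var(\{Q_i\mid i\ne k\})$ for every $k$.
\end{lem}

\begin{proof}
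There is an infinite strictly descending chain $\U_0>\U_1>\cdots$ of subvarieties of $\U$.
Otherwise, every subvariety would be defined within $\U$ by finitely many identities, and there
would be only countably many.

We choose the $Q_k$ together with indices $n_0<n_1<\cdots$. At step $k$, let
$\X_k=\var(Q_0\times\dots\times Q_{k-1})$, which is the trivial variety for $k=0$. By
Proposition~\ref{prop:oatespowell}, the descending sequence $(\X_k\wedge\U_n)_n$ is eventually
constant. Choose $n_k$, larger than all earlier indices, with
\[
 \X_k\wedge\U_{n_k}=\X_k\wedge\U_{n_k+1}.
\]
In a modular lattice, two comparable elements that have the same meet and the same join with a third
element are equal. Hence $\X_k\vee\U_{n_k}\ne\X_k\vee\U_{n_k+1}$. As $\U_{n_k}$ is generated by its
finite members, there is a finite group
\[
 Q_k\in\U_{n_k}\setminus(\X_k\vee\U_{n_k+1}).
\]
Every $Q_i$ with $i<k$ lies in $\X_k$, and every $Q_i$ with $i>k$ lies in $\U_{n_k+1}$. This proves
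the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
By Proposition~\ref{prop:uncountable}, some $\Sol_{d_0,m_0}$ has uncountably many subvarieties. Let
$Q_0,Q_1,\ldots\in\Sol_{d_0,m_0}$ be given by Lemma~\ref{lem:independent}. Choose a prime $r$ that
does not divide $m_0$. By Dirichlet's theorem, there is a prime $s\equiv1\pmod r$ that does not
divide $m_0$ either. Write $W$ for $W_{r,s}$, and put $d=d_0+2$ and $m=m_0rs$.

For every finite $Q\in\Sol_{d_0,m_0}$, the group $W(Q)$ lies in the locally finite variety
$\Sol_{d,m}$. So $\var(W(Q))$ is prime below $\Sol_{d,m}$, by Lemma~\ref{lem:wreath}(1) and
Corollary~\ref{cor:affine}. Define
\[
 a_i=\var(W(Q_{2i})),\qquad b_j=\var(W(Q_{2j+1})),\qquad
 q_{ij}=\var(W(Q_{2i}\times Q_{2j+1})).
\]
By Lemma~\ref{lem:wreath}(2), we have $a_i\le q_{ij}$ and $b_j\le q_{ij}$. Conversely, suppose that
$W(Q_k)\in q_{ij}$. Then $Q_k\in q_{ij}$, and $|Q_k|$ is coprime to $rs$. By
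Lemma~\ref{lem:wreath}(3), $Q_k\in\var(Q_{2i}\times Q_{2j+1})$, so $k\in\{2i,2j+1\}$ by the choice
of the $Q_k$.

Thus we have a grid below $\Sol_{d,m}$. The definition of a grid refers only to elements below
$\Sol_{d,m}$, so it is a grid in $\LL(\K)$ whenever $\K\supseteq\Sol_{d,m}$. The lower bound now
follows from Theorem~\ref{thm:grid} and the upper bound from Lemma~\ref{lem:upper}.
\end{proof}

In groups of exponent dividing $m$, the unit is $x^m$ and the inverse of $x$ is $x^{2m-1}$. So
$\Sol_{d,m}$ is also a variety of semigroups and a variety of monoids, and it has the same
subvarieties in all three signatures. The same grid therefore gives the following.

\begin{cor}
\label{cor:semigroups}
The lattices of varieties of semigroups and of monoids have grids, and their theories are equivalent
to truth in second-order arithmetic.
\end{cor}

\begin{rem}
Theorem~\ref{thm:groups} needs some largeness assumption on $\K$. If all subvarieties of $\K$ are
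finitely based, then they are coded by numbers, and inclusion between them is recursively enumerable.
In that case $\Th(\LL(\K))$ reduces to truth in first-order arithmetic. This applies, for example, to
the variety of metabelian groups~\cite{Cohen}.
\end{rem}

\section{The Complexity of the Lattice of Lattice Varieties}
\label{sec:lattices}

The \emph{length} of a lattice is the supremum of the numbers of steps in its chains. Let $\W$ be the
variety generated by the modular lattices of length at most five.

\begin{thm}
\label{thm:lattices}
For every variety $\K$ of lattices containing $\W$, the lattice $\LL(\K)$ has a grid. If $\K$ is also
finitely based, then $\Th(\LL(\K))$ is equivalent to truth in second-order arithmetic. In particular,
this holds for the variety of all lattices and for the variety of modular lattices.
\end{thm}

Here, a bound on the length takes over the role of local finiteness. Baker~\cite{Baker} used
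J\'onsson's lemma and projective planes over prime fields to obtain continuum many varieties of modular
lattices. We start from the same planes and add lattices that stand for pairs of them.

\begin{lem}
\label{lem:length}
Let $X$ be a finite simple modular lattice of length five.
\begin{enumerate}
\item If $\mathcal K$ is a class of modular lattices of length at most five and $X\in\var(\mathcal K)$,
then $X$ embeds in a member of $\mathcal K$.
\item $\var(X)$ is prime below $\W$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Proposition~\ref{prop:jonsson}, there is a surjective homomorphism $h\colon S\to X$, where $S$
is a sublattice of an ultraproduct of members of $\mathcal K$. Having length at most five is a
first-order property inherited by sublattices, so $S$ has it.

If $y$ covers $x$ in $S$, then $h(y)$ equals or covers $h(x)$. Indeed, if $h(x)<h(z)<h(y)$, then
$(z\vee x)\wedge y$ has image $h(z)$ and lies strictly between $x$ and $y$. Now suppose that $h$ is not
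injective. Then it identifies two comparable elements, and hence a covering pair. Extend this pair to a
maximal chain of $S$. Its image is a maximal chain of $X$ with at most four steps. This is impossible,
because all maximal chains of the modular lattice $X$ have five steps.

So $X$ embeds in the ultraproduct. As $X$ is finite, it embeds in one of the factors by \L o\'s's theorem.

(2) Let $Y$ be a set of subvarieties of $\W$ with $X\in\bigvee Y$. Let $\mathcal K$ be the class of all
subdirectly irreducible members of the varieties in $Y$. Then $\bigvee Y=\var(\mathcal K)$. By
Proposition~\ref{prop:jonsson}, the members of $\mathcal K$ are modular of length at most five. By (1),
$X$ embeds in one of them, and so $X$ lies in a member of $Y$.
\end{proof}

We use the gluing construction of Hall and Dilworth~\cite{HallDilworth}. Let $X$ and $Y$ be finite
modular lattices, with a distinguished coatom of $X$ and a distinguished atom of $Y$. Identify the coatom
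with the bottom of $Y$ and call this element $z$. Identify the top of $X$ with the atom and call this
element $t$. With the order generated by the two given orders, the union is a modular lattice $X*Y$ in
which $X$ is an ideal and $Y$ is a filter. Its length is the sum of the two lengths minus one. For
$x\in X$ and $y\in Y$, we have
\begin{equation}
\label{eq:gluing}
 x\vee y=(x\vee z)\vee y\qquad\text{and}\qquad x\wedge y=x\wedge(y\wedge t),
\end{equation}
where $x\vee z$ and $y\wedge t$ lie in $X\cap Y=\{z,t\}$.

Two consequences will be needed. First, if $X'\le X$ and $Y'\le Y$ are sublattices containing $z$ and
$t$, then $X'*Y'$ is a sublattice of $X*Y$, by \eqref{eq:gluing}. Second, if $X$ and $Y$ are simple, then
so is $X*Y$. To see this, note that a nontrivial congruence identifies some covering pair, and that every
covering pair lies in $X$ or in $Y$. So the congruence collapses one of the two parts. It then identifies
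$z$ and $t$, and collapses the other part as well.

Let $\Pi_0,\Pi_1,\dots$ be the subspace lattices of $\mathbb F_p^3$, one for each prime $p$ in increasing
order. They are simple modular lattices of length three, and we call their atoms and coatoms points and
lines. In each $\Pi_i$, distinguish a point $P$ and a line $\ell$ through $P$. Choose two further points
on $\ell$ and two further lines through $P$. These six elements, together with the bottom and the top,
form a sublattice $B$. It is the gluing $M_3*M_3$ of two diamonds along $P<\ell$. Hence $B$ is simple and
has length three, and its isomorphism type, with $P$ and $\ell$ distinguished, does not depend on $i$.

\begin{lem}
\label{lem:planes}
The lattice $\Pi_k*B$ embeds in $\Pi_i*\Pi_j$ if and only if $k=i$. The lattice $B*\Pi_k$ embeds in
$\Pi_i*\Pi_j$ if and only if $k=j$.
\end{lem}

\begin{proof}
Both ``if'' directions follow from the remark on sublattices above.

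Suppose that $\Pi_k*B$ embeds in $\Pi_i*\Pi_j$. Both lattices are modular of length five, so the
embedding preserves heights. The top of $\Pi_k$ is thus mapped to an element $x$ of height three. Such an
element is either the top $t$ of $\Pi_i$ or another point of $\Pi_j$. In the second case, every element
strictly below $x$ lies below $z$. But $x$ is the join of the images of two lines of $\Pi_k$, which are
strictly below $x$. So $x=t$, and $\Pi_k$ is a subplane of $\Pi_i$. A projective plane over a prime field
is generated by any four points of which no three are collinear, so it has no proper subplane. Hence $k=i$.

The second claim is dual. The bottom of $\Pi_k$ in $B*\Pi_k$ is mapped to an element of height two, that
is, to a line of $\Pi_i$. If this line is not $z$, then every element strictly above it lies above $t$.
This is impossible, as the line is the meet of the images of two points of $\Pi_k$. So $\Pi_k$ is a
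subplane of $\Pi_j$, and $k=j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattices}]
Define
\[
 a_i=\var(\Pi_i*B),\qquad b_j=\var(B*\Pi_j),\qquad q_{ij}=\var(\Pi_i*\Pi_j).
\]
All generators are finite simple modular lattices of length five. By Lemma~\ref{lem:length}(2), these
varieties are prime below $\W$. By Lemma~\ref{lem:length}(1), one of them is contained in another exactly
when the first generator embeds in the second. So Lemma~\ref{lem:planes} shows that they form a grid below
$\W$. Theorem~\ref{thm:grid} and Lemma~\ref{lem:upper} complete the proof.
\end{proof}

From now on, we call the varieties of all groups, semigroups, monoids, lattices, and modular lattices the
\emph{five classical varieties}.

\begin{cor}
\label{cor:forcing}
There is a first-order sentence $\sigma$ over $\{\le\}$ such that ZFC proves, for each of the five
classical varieties $\K$, that $\LL(\K)\models\sigma$ if and only if every real is constructible.
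\end{cor}

\begin{proof}
That every real is constructible is expressed by a sentence $\varphi$ of second-order arithmetic. Let
$\sigma$ be the sentence $\varphi'$ from the proof of Theorem~\ref{thm:grid}, which does not depend on the
lattice. All our arguments take place in ZFC.
\end{proof}

Thus $\sigma$ holds in the constructible universe and fails after a Cohen real is added.

\section{Pseudovarieties, Generalized Varieties, and Finitely Generated Varieties}
\label{sec:other}

We now change the kind of class and obtain all three orders of arithmetic.

\subsection{Pseudovarieties}
The grids above are generated by finite algebras, so they carry over directly.

\begin{thm}
\label{thm:pseudo}
For each of the five classical varieties $\K$, the theory of $\PP(\K)$ is equivalent to truth in
second-order arithmetic.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:grid} and Lemma~\ref{lem:upper}, it suffices to find a grid. In the grids from the
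proofs of Theorems~\ref{thm:groups} and~\ref{thm:lattices}, replace each variety by the pseudovariety
generated by the same finite algebra. The required inclusions still hold, because they come from
embeddings. The required non-inclusions still hold, because an inclusion between the pseudovarieties
implies the inclusion between the varieties.

It remains to check primeness. A member of a join of pseudovarieties is a section of a finite product of
algebras from these pseudovarieties. So an affine group generates a prime below the pseudovariety of all
finite groups, by Lemma~\ref{lem:affine}. This also covers semigroups and monoids, since the
pseudovarieties of semigroups or monoids that consist of groups are exactly the pseudovarieties of groups.
A finite simple lattice in $\K$ generates a prime below the top of $\PP(\K)$, by the finite case of
Proposition~\ref{prop:jonsson}.
\end{proof}

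\subsection{Generalized Varieties}
Passing to ideals adds one order of quantification. We do not need to define the principal ideals inside
the ideal lattice. Instead, we require by an axiom that the elements that represent sets of numbers are
independent.

\begin{thm}
\label{thm:general}
If a complete lattice $L$ has a grid, then truth in third-order arithmetic reduces to $\Th(\Id(L))$. Hence,
for each of the five classical varieties $\K$, the theory of $\GG(\K)$ is equivalent to truth in third-order
arithmetic.
\end{thm}

\begin{proof}
We extend the translation from the proof of Theorem~\ref{thm:grid}, applied to the complete lattice $\Id(L)$.
For $X\subseteq\N$, let
\[
 X^\sharp=\Bigl\{\,2^n+\sum_{i<n,\ i\in X}2^i\ \Big|\ n\in\N\,\Bigr\}.
\]
This set is infinite and arithmetically definable from $X$. For distinct $X$ and $X'$, the intersection of
$X^\sharp$ and $X'^\sharp$ is finite.

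Let $\bar z=(u,a,\dots)$ be any tuple in $\Id(L)$ with $\mathfrak N(\bar z)\models\theta$, and identify the
universe $\Max(u,a)$ with $\N$. For $X\subseteq\N$, let $\mu(X)$ be the greatest element below $u$ that lies
above no $p\in\Max(u,a)\setminus X^\sharp$. It exists, since it is the meet of $u$ and the complements of
these primes. Moreover, a fixed formula defines $\mu(X)$ from $\bar z$ and any element $v_X$ that represents
$X$. So there is a first-order formula $\iota(\bar z)$ which states:
\begin{quote}
for every $X$ there is an element $y_X$ such that $\mu(X)\not\le y_X$, and $\mu(X')\le y_X$ for all $X'\ne X$.
\end{quote}

Extend $\tr$ to third-order formulas. A third-order variable $\mathcal X$ becomes a variable $v_{\mathcal X}$
ranging over $\Id(L)$, and an atom $X\in\mathcal X$ becomes $\mu(X)\le v_{\mathcal X}$. Every value of
$v_{\mathcal X}$ determines a family of sets. If $\iota(\bar z)$ holds, then every family $\mathcal X$ is
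determined by some value, namely by $v=\bigvee_{X\in\mathcal X}\mu(X)$. Indeed, if $X\notin\mathcal X$, then
$v\le y_X$ and so $\mu(X)\not\le v$. Therefore, for every $\bar z$ that satisfies $\tr(\theta)\wedge\iota$, a
third-order sentence $\varphi$ is true if and only if $\tr(\varphi)(\bar z)$ holds. The map
\[
 \varphi\;\mapsto\;\exists\bar z.\ \tr(\theta)\wedge\iota\wedge\tr(\varphi)
\]
is then the desired reduction, provided that such a tuple $\bar z$ exists.

To find one, take a grid below an element $u_0$ of $L$. Let $p$ be prime below $u_0$ with complement $w$. An
ideal $I\subseteq\dn u_0$ omits $p$ if and only if $I\subseteq\dn w$. So $\dn p$ is prime below $\dn u_0$, with
complement $\dn w$. Hence the principal ideals of the grid form a grid below $u=\dn u_0$ in $\Id(L)$. Choose
$\bar z$ from this grid as in the proof of Theorem~\ref{thm:grid}. Then $\theta$ holds, and the number $n$ is
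represented by $\dn a_n$.

Let $w_n\in L$ be the complement of $a_n$. Then $\mu(X)=\dn m(X)$, where
\[
 m(X)=u_0\wedge\bigwedge_{n\notin X^\sharp}w_n\ \in L .
\]
As the $a_n$ form an antichain, $a_n\le m(X)$ holds exactly when $n\in X^\sharp$. Let $y_X$ be the ideal
generated by all $m(X')$ with $X'\ne X$. Suppose that $m(X)\in y_X$. Then
$m(X)\le m(X_1)\vee\dots\vee m(X_k)$ for finitely many $X_i\ne X$. Since the $a_n$ are prime, this gives
$X^\sharp\subseteq X_1^\sharp\cup\dots\cup X_k^\sharp$. But $X^\sharp$ is infinite and meets each $X_i^\sharp$ in
a finite set, a contradiction. So $\iota(\bar z)$ holds.

The second claim follows from $\GG(\K)\cong\Id(\LL(\K))$, the grids of Sections~\ref{sec:groups}
and~\ref{sec:lattices}, and Lemma~\ref{lem:upper}.
\end{proof}

\subsection{Finitely Generated Varieties of Groups}
Here infinite joins are not available, so no single element can represent $\N$. We represent each number by the
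size of a finite antichain instead, and use wreath products to compare sizes.

\begin{thm}
\label{thm:fg}
The theory of $\FF(\Grp)$ is equivalent to truth in first-order arithmetic.
\end{thm}

The set $\FF(\Grp)$ is closed under finite joins, and by Proposition~\ref{prop:oatespowell} each of its elements
has finitely many elements below it. Call $p\in\FF(\Grp)$ \emph{join-prime} if $p\neq0$ and, for all
$x,y\in\FF(\Grp)$, the inequality $p\le x\vee y$ implies $p\le x$ or $p\le y$. This is a first-order condition.
Every affine group generates a join-prime, by Corollary~\ref{cor:affine} with $\U=x\vee y$.

Let $\Max(a)$ be the finite antichain of maximal join-primes below $a$. As in Lemma~\ref{lem:antichain}, we have
$\Max(\bigvee A)=A$ for every finite antichain $A$ of join-primes. Let $\link(e,x,y)$ state that $x\le q$, $y\le q$,
and $q\le e$ for some join-prime $q$.

\begin{lem}
\label{lem:functions}
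Let $A$ be a finite antichain of join-primes. Let $C$ be a finite set of varieties of the form
$\var(\mathbb Z/t\mathbb Z)$, for primes $t$ that divide the exponent of no member of $A$. For every partial function
$f$ from $C$ to $A$ there is an $e\in\FF(\Grp)$ such that, for $c\in C$ and $p\in A$, the formula $\link(e,c,p)$ holds
if and only if $f(c)=p$.
\end{lem}

\begin{proof}
Choose primes $r$ and $s$ with $r\mid s-1$ that divide the exponent of no member of $A\cup C$. For $c\in\dom f$, let
$Q_c$ be a finite group generating $c\vee f(c)$, and put $q_c=\var(W_{r,s}(Q_c))$. By Lemma~\ref{lem:wreath}, $q_c$ is
join-prime and lies above $c$ and $f(c)$. Let $e=\bigvee_{c\in\dom f}q_c$. If $f(c)=p$, then $q_c$ witnesses
$\link(e,c,p)$.

Conversely, suppose that $\link(e,c,p)$ holds. The witness is join-prime, so it lies below $q_{c'}$ for some
$c'\in\dom f$. Both $c$ and $p$ are generated by finite groups of order coprime to $rs$. By Lemma~\ref{lem:wreath}(3),
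they lie below $c'\vee f(c')$. They are join-prime, so each lies below $c'$ or below $f(c')$. The assumption on
exponents excludes $c\le f(c')$ and $p\le c'$. Hence $c\le c'$ and $p\le f(c')$. As $C$ and $A$ are antichains, $c=c'$
and $p=f(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fg}]
Let an element $a$ represent the number $|\Max(a)|$. Every $n$ is represented, by the join of $n$ distinct varieties of
prime exponent generated by cyclic groups.

Given elements $a_1,a_2,a_3,b,e_1,e_2,e_3$, let $f_\ell$ be the relation between $\Max(b)$ and $\Max(a_\ell)$ defined
by $\link(e_\ell,\cdot,\cdot)$. Consider the first-order formulas in $a_1,a_2,a_3$ which state that there are
$b,e_1,e_2,e_3$ such that $f_3$ is a bijection from $\Max(b)$ to $\Max(a_3)$ and, respectively:
\begin{itemize}
\item[($+$)] $f_1$ and $f_2$ are bijections from two complementary subsets of $\Max(b)$ onto $\Max(a_1)$ and $\Max(a_2)$;
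\item[($\times$)] $f_1$ and $f_2$ are total functions, and $c\mapsto(f_1(c),f_2(c))$ is a bijection from $\Max(b)$ to
$\Max(a_1)\times\Max(a_2)$.
\end{itemize}
If the first formula holds, then $|\Max(a_3)|$ is the sum of $|\Max(a_1)|$ and $|\Max(a_2)|$. If the second holds, it is
their product. For the converses, choose $|\Max(a_3)|$ primes $t$ that divide none of the exponents of $a_1,a_2,a_3$. Let
$C$ consist of the corresponding varieties $\var(\mathbb Z/t\mathbb Z)$, and put $b=\bigvee C$. Suitable partial functions
$f_1,f_2,f_3$ on $C=\Max(b)$ exist by counting, and Lemma~\ref{lem:functions} provides $e_1,e_2,e_3$.

So the two formulas define $R_+$ and $R_\times$ on the represented numbers. The first one, with $a_2=0$, defines their
equality. Substituting these formulas for the atoms of a sentence of first-order arithmetic gives the lower bound. The
upper bound is in Lemma~\ref{lem:upper}.
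\end{proof}

\section{Related Work}
\label{sec:related}

The closest earlier work on the decision problem is that of Burris and Sankappanavar~\cite{BurrisSankappanavar}, together
with the partition lattices of Burris and Nelson~\cite{BurrisNelson}. A related line of research asks what is definable in
a lattice of equational theories. Je\v zek~\cite{Jezek} answered this in detail for the lattice of all equational theories
of a signature, and Je\v zek and McKenzie~\cite{JezekMcKenzie} studied semigroups. These arguments concern non-modular
lattices and do not cover groups or lattices.

For groups, Higman~\cite{Higman} related varieties of $p$-groups of small class to representations of general linear
groups, which reveals the failure of distributivity. Ol'shanskii~\cite{Olshanskii} and Vaughan-Lee~\cite{VaughanLee} found
uncountably many soluble varieties of finite exponent. Baker~\cite{Baker} and McKenzie~\cite{McKenzie70} found uncountably
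many varieties of lattices. Those constructions give infinite independent families, which correspond to one side of a grid.
What we add are the primes $q_{ij}$, through which the lattice sees arbitrary relations between two such families.

Several of our tools are classical. Splittings go back to Whitman~\cite{Whitman} and were developed for lattice varieties
by McKenzie~\cite{McKenzie72}. The chief factor argument in Lemma~\ref{lem:affine} is due to Kov\'acs and
Newman~\cite{KovacsNewman}. Coding a model of arithmetic by parameters, and then removing the parameters by a categorical
second-order axiom, is the usual method for degree structures in computability theory~\cite{Simpson,NerodeShore}.

\section{Conclusion}
\label{sec:conc}

The first-order theories of the lattices of varieties of groups and of lattices are as hard as their definitions allow: both
are equivalent to truth in second-order arithmetic. Modularity, and even distributivity, do not lower the complexity, and
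neither does a restriction to soluble groups of bounded derived length and exponent or to modular lattices. The complexity
depends instead on the kind of class. For groups, it is first-order arithmetic for finitely generated varieties, second-order
arithmetic for varieties and pseudovarieties, and third-order arithmetic for generalized varieties.

We leave three questions open. What is the least $d$ such that the theory of $\LL(\Sol_{d,m})$ is equivalent to second-order
arithmetic for some $m$? Does Theorem~\ref{thm:fg} hold for finitely generated varieties of lattices? Do the lattices of
varieties of associative rings and of Lie rings have grids?

\end{document}
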